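\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}

\title{Uniquely split summands of polynomial rings\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
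\maketitle

\begin{abstract}
We prove a converse to the fact that linearly reductive groups have Reynolds operators. In characteristic $p$, if a separable graded inclusion $R\subset k[x_1,\dots,x_n]$ has exactly one graded splitting, then $R$ is the ring of invariants of a linearly reductive subgroup of $\GL_n$. The inclusion need not be finite, and no group is given in advance. As an application, we determine which uniquely split summands of complex polynomial rings remain split modulo $p$. Examples show that each hypothesis is needed, including the one on the characteristic.
\end{abstract}

\section{Introduction}

If a linearly reductive group $G$ acts linearly on a polynomial ring $S$, averaging makes $S^G$ a direct summand of $S$. Mallory \cite[Section~2.4]{Mallory} asked whether, in characteristic $0$, all direct summands of regular rings are such invariant rings. He also pointed out the basic difficulty: a splitting gives no evident way of producing a group.

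For module-finite inclusions of degree prime to the characteristic, this difficulty was recently overcome by Liu \cite{Liu} and Xu \cite{Xu}, in their proofs of Gurjar's conjecture. Their groups are found inside a Galois closure, which has no counterpart when the fibers have positive dimension. For such inclusions, Hochster, Jeffries, Pandey and Singh \cite{HJPS} showed, family by family, that the natural embeddings of the classical invariant rings almost never split in characteristic $p$. This suggests that in characteristic $p$ a splitting should force a linearly reductive group to be present.

We prove that it does when the splitting is unique. Let $k$ be algebraically closed of characteristic $p>0$, and give $S=k[x_1,\dots,x_n]$ its standard grading. We call an inclusion of domains \emph{separable} if the extension of fraction fields is separable. This extension may be transcendental.

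\begin{thm}\label{main}
Let $R\subset S$ be a separable inclusion of graded $k$-algebras that has exactly one degree-preserving $R$-linear splitting $S\to R$. Then $R=S^G$ for a linearly reductive algebraic group $G\subset \GL_n(k)$. In particular, $\Spec R$ is the quotient of a toric variety by a finite group of order prime to $p$.
\end{thm}

The actions that occur can be described exactly. Following \cite{Hashimoto}, an action is \emph{almost principal} if $\Spec S\to\Spec S^G$ is a $G$-torsor over an open set $U$, where both $U$ and its preimage have complement of codimension at least $2$. In Section~\ref{group} we prove:

\begin{thm}\label{equiv}
Let $n\geq 2$, and let $R\neq k$ be a graded direct summand of $S$ with $R\subset S$ separable. The following are equivalent:
\begin{itemize}
\item[(a)] The graded splitting is unique.
\item[(b)] The $R$-module $S/R$ has no nonzero free summand.
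\item[(c)] $R=S^G$ for a linearly reductive algebraic group $G\subset\GL_n(k)$ whose action is almost principal.
\end{itemize}
In this case $G$ is the group of all $R$-algebra automorphisms of $S$.
\end{thm}

Theorem~\ref{main} is false in characteristic $0$. In Section~\ref{examples} we obtain the following substitute:

\begin{thm}\label{zero}
Let $R$ be a graded direct summand of $S=\C[x_1,\dots,x_n]$ such that $S/R$ has no nonzero free summand. The inclusion splits for a dense set of reductions to positive characteristic if and only if $R=S^G$ for an algebraic group $G\subset\GL_n(\C)$ whose identity component is a torus.
\end{thm}

The main step is Proposition~\ref{relative}: condition (b) forces the relative Frobenius of $R\subset S$ to split over the regular locus of $\Spec R$. The Frobenius summands of $R$ then become free on $S$. A Tannakian argument shows that they decompose into rank one modules after a finite cover, and we identify $S$ with the Cox ring of that cover.

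These results fall short of a classification of all direct summands of regular rings. Our method does not treat inclusions with many splittings, or inseparable ones; see Question~\ref{open}.

\section{Preliminaries}

Until Section~\ref{examples}, $R$ is a graded direct summand of $S$, of dimension $d$, and $\sigma:S\to R$ is a splitting of degree $0$. We write $\m$ and $\n$ for the homogeneous maximal ideals, and put
\[
f:Y=\Spec S\to X=\Spec R,\qquad U=X_{\mathrm{reg}},\qquad Y^\circ=f^{-1}(U).
\]
Then $R$ is finitely generated and normal, $S\cap\Frac R=R$, and $f$ is surjective. Modules may be graded by $\frac1m\mathbb Z$ for any $m$, and $q$ denotes a power of $p$.

\subsection{Frobenius and linearly reductive groups}
We use the following results.
\begin{itemize}
\item The completion $\widehat R$ is strongly $F$-regular \cite{HH}: for each nonzero $c\in\widehat R$, some $\widehat R$-linear map $\widehat R^{1/q}\to\widehat R$ sends $c^{1/q}$ to $1$.
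\item A Noetherian domain $T$ of characteristic $p$ is regular if and only if $T^{1/p}$ is flat over $T$ \cite{Kunz}.
\item A local cohomology module $H^i_I(S)$ supported only at $\n$ is a finite direct sum of copies of the injective hull of $S/\n$ \cite{HS}.
\item An affine group scheme of finite type over $k$ is linearly reductive if and only if its identity component is diagonalizable and has index prime to $p$ \cite{Nagata}, \cite[IV, \S3]{DG}.
\item Let $\mathcal N$ be a vector bundle on a variety, let $q=p^e$, and let $\theta:F^{e*}\mathcal N\to\mathcal N$ be an isomorphism. The solutions of $\theta(F^{e*}v)=v$ form a finite \'etale cover. This cover is a local system $\mathcal L$ of $\mathbb F_q$-vector spaces with $\mathcal L\otimes_{\mathbb F_q}\cO\cong\mathcal N$ \cite{LS}.
\end{itemize}

\subsection{Free summands}
Let $D$ be the graded $S$-module spanned by the homogeneous $R$-linear maps $S\to R$. Let $E$ be the graded $k$-dual of $R$. It is the injective hull of $R/\m$, and the augmentation $\epsilon$ spans its socle. By adjunction, $D$ is the graded $k$-dual of $E\otimes_RS$, and $\lambda\in D$ pairs with $\epsilon\otimes s$ to give $\lambda(s)\bmod\m$. Hence
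\[
P:=\Ann_S(\epsilon\otimes1)=\{s\in S:\lambda(s)\in\m\text{ for all }\lambda\in D\}
\]
is a proper homogeneous ideal. For finite inclusions, a version of this ideal appears in \cite{Xu}.

\begin{lem}\label{P}
The module $S/R$ has no nonzero free summand if and only if $P=\n$. This condition passes from $R$ to every graded direct summand $R'$ of $S$ containing $R$.
\end{lem}

\begin{proof}
If $P\neq\n$, there are homogeneous $s\in\n$ and $\lambda\in D$ with $\lambda(s)=1$. Having negative degree, $\lambda$ kills $R$, so it induces a surjection $S/R\to R$. Conversely, such a surjection sends some $s\in\n$ to $1$, and then $\epsilon\otimes s\neq0$. Finally, if an $R'$-linear map $S\to R'$ sends some $s\in\n$ to $1$, so does its composite with $\sigma$.
\end{proof}

The next lemma is a standard test ideal argument; compare \cite{HJ}.

\begin{lem}\label{support}
The support of the $S$-module $E\otimes_RS$ is $V(P)$.
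\end{lem}

\begin{proof}
The support contains $V(P)$. Conversely, suppose that $E\otimes_RS_Q\neq0$ for a prime $Q$. This module is $\m$-power torsion, so
\[
\Hom_R(S_Q,\widehat R)=\Hom_R(E\otimes_RS_Q,E)\neq0.
\]
Choose $\lambda:S_Q\to\widehat R$ with a nonzero value $c$, and choose $\phi:\widehat R^{1/q}\to\widehat R$ with $\phi(c^{1/q})=1$. Then $\phi\circ\lambda^{1/q}:S_Q^{1/q}\to\widehat R$ takes the value $1$. Since $S_Q^{1/q}$ is free over $S_Q$ and $\widehat R$ is local, some $R$-linear map $S_Q\to\widehat R$ sends some element $s$ to a unit. Thus $\epsilon\otimes s\neq0$ in $E\otimes_RS_Q$, and so $P\subset Q$.
\end{proof}

\section{Unique splittings}

\begin{prop}\label{free}
Suppose that $P$ is $\n$-primary. Then $H^d_\m(S)\cong H^n_\n(S)^{\oplus r}$ as graded modules for some $r\geq1$, and $D$ is free of rank $r$ with a basis in a single degree. If $P=\n$, that degree is $0$. Moreover, $Y\setminus Y^\circ$ has codimension at least $2$.
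\end{prop}

\begin{proof}
Let $\omega$ be the graded canonical module of $R$. Then $E=H^d_\m(\omega)$, and so $E\otimes_RS=H^d_\m(\omega\otimes_RS)$. Since $S$ is factorial, the reflexive hull of $\omega\otimes_RS$ is a shift of $S$. The map to the hull is an isomorphism over $U$, so its kernel and cokernel are $R$-modules with support of dimension at most $d-2$. Hence $E\otimes_RS$ is a shift of $H:=H^d_\m(S)$.

By Lemma~\ref{support}, $H$ is nonzero and supported at $\n$. It is therefore the graded injective hull of its finite-dimensional socle, say $H\cong\bigoplus_{i=1}^rH^n_\n(S)(b_i)$. Flatness of Frobenius gives graded isomorphisms $F^*H\cong H$ and $F^*(H^n_\n(S)(b))\cong H^n_\n(S)(pb)$. The multisets $\{b_i\}$ and $\{pb_i\}$ thus agree, and every $b_i$ is $0$; compare \cite{Zhang,LSW}. Taking graded duals gives the claim about $D$. If $P=\n$, every element of $\n D$ sends $1$ into $\m$. So $\sigma$ is a minimal generator of $D$, and it has degree $0$.

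Finally, suppose that $Y\setminus Y^\circ$ has a divisorial component $V(g)$, with $g\in\n$ homogeneous. Then $S/gS$ has $R$-support of dimension at most $d-2$, so $g$ acts bijectively on $H$. This is impossible, because $H$ is nonzero and $\n$-power torsion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}, (c)$\Rightarrow$(a)$\Rightarrow$(b)]
Assume (c). Write $S=\bigoplus_W W\otimes(W^*\otimes S)^G$, with $W$ running over the irreducible representations. Computing on the torsor locus gives
\[
\Hom_R((W^*\otimes S)^G,R)=(W\otimes S)^G.
\]
The degree $0$ part is $W^G$. Every graded splitting therefore kills the nontrivial isotypic components, which proves (a).

Now suppose that (b) fails, so that $P\neq\n$. If $P$ is not $\n$-primary, then $S/P$ is nonzero in every nonnegative degree. Choose a nonzero $g\in R$ of some degree $j>0$, and a nonzero $\lambda\in D_{-j}$. Then $\sigma+g\lambda$ is a second splitting. If $P$ is $\n$-primary, then $D$ is free and has a nonzero element of negative degree. As $n\geq2$, we get $\dim_kD_0\geq2$. Hence some nonzero $\lambda\in D_0$ kills $1$, and $\sigma+\lambda$ is a second splitting.
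\end{proof}

The remaining implication will be reduced to the following case.

\begin{lem}\label{poly}
If $P=\n$ and $R$ is regular, then $R=S$.
\end{lem}

\begin{proof}
Write $R=k[t_1,\dots,t_d]$ with the $t_i$ homogeneous, and put $t=t_1\cdots t_d$. The element $\epsilon\otimes1$ is the class $[1/t]\in H^d_\m(S)$. Its annihilator is $\n$, so $[1/t^p]$ is killed by $\n^{[p]}$. Since $t^{p-1}[1/t^p]=[1/t]\neq0$, we have $t^{p-1}\notin\n^{[p]}$.

Let $Q\subset\n$ be a minimal prime of $\m S$. If its height were less than $d$, then $t^{p-1}\in Q^{d(p-1)}S_Q\subset Q^{[p]}S_Q$. The ideal $Q^{[p]}$ is $Q$-primary, so this would give $t^{p-1}\in Q^{[p]}\subset\n^{[p]}$. Thus $t_1,\dots,t_d$ is a regular sequence in $S$, and the annihilator of $[1/t]$ is $\m S$. Hence $\m S=\n$, and the $t_i$ generate $S$.
\end{proof}

\section{Frobenius summands}

In this section we assume that $P=\n$. We identify finitely generated graded reflexive $R$-modules with their restrictions to $U$. Tensor products, symmetric powers and Frobenius pullbacks of vector bundles are formed on $U$. For such a module $M$, set
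\[
M_S:=\Hom_R(M^*,S).
\]
We will only use modules that are locally free on $U$. For these, Proposition~\ref{free} gives $M_S=\Gamma(Y^\circ,f^*M)$. By the projection formula, each $\lambda\in D$ induces an $R$-linear map $\lambda_M:M_S\to M$, natural in $M$.

\begin{dfn}
A graded vector bundle $M$ on $U$ is \emph{trivialized} if $M_S$ is a free $S$-module.
\end{dfn}

Since $S$ is factorial, graded line bundles on $U$ are trivialized.

\subsection{Splitting the relative Frobenius}

\begin{prop}\label{relative}
If $R\subset S$ is separable, then $L^{1/p}=F_*L$ is trivialized for every graded line bundle $L$ on $U$.
\end{prop}

\begin{proof}
Let $\lambda_1,\dots,\lambda_r$ be an $S$-basis of $D$ in degree $0$. For a graded vector bundle $M$ on $U$, the homogeneous $R$-linear maps $S\to M=\Hom_R(M^*,R)$ span the module $\Hom_R(M^*,D)\cong M_S^{\oplus r}$. Thus each such map can be written uniquely as
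\begin{equation}\label{represent}
s\longmapsto\sum_i(\lambda_i)_M(sv_i),\qquad v_i\in M_S,
\end{equation}
and the $v_i$ are homogeneous of the same degree as the map.

Put $\mathcal A=f^*(\cO_U^{1/p})$, a locally free sheaf of algebras on $Y^\circ$, and let $A=(R^{1/p})_S$ be its ring of sections. By Mac Lane's criterion for separability, the multiplication map $\mathcal A\to\cO_{Y^\circ}^{1/p}$ is generically injective, and hence injective. So $A$ is a graded subring of $S^{1/p}$. In particular, $A_0=k$.

For homogeneous $y\in S^{1/p}$, apply \eqref{represent} to the map $S\to R^{1/p}$ given by $s\mapsto\sigma^{1/p}(sy)$. This defines degree-preserving additive maps $\tau_i:S^{1/p}\to A$ with
\[
\sigma^{1/p}(sy)=\sum_i(\lambda_i)_{R^{1/p}}\big(s\,\tau_i(y)\big)\qquad\text{for all }s\in S.
\]
By uniqueness, each $\tau_i$ is $S$-linear. It is also $R^{1/p}$-linear, because $\sigma^{1/p}$ is, and so is $(\lambda_i)_{R^{1/p}}$ by naturality. Every element of $A$ has a nonzero $S$-multiple in $S[R^{1/p}]$, and $A$ is torsion-free. Hence $\tau_i$ is $A$-linear.

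Taking $s=y=1$ shows that $\tau_i(1)\neq0$ for some $i$. This element lies in $A_0=k$, so it is a unit. Therefore $\mathcal A$ is a direct summand of $\cO_{Y^\circ}^{1/p}$ as an $\mathcal A$-module. Tensoring over $\mathcal A$ with $f^*(L^{1/p})$ shows that $f^*(L^{1/p})$ is a direct summand of $(f^*L)^{1/p}\cong\cO_{Y^\circ}^{1/p}$. Taking sections, we see that the graded module $(L^{1/p})_S$ is projective, and so it is free.
\end{proof}

\subsection{Finite covers}
A \emph{graded cover} of $U$ is a finite \'etale cover with a $\G_m$-action that lifts a positive power of the action on $U$. Components and fiber products of graded covers are again graded covers.

\begin{lem}\label{cover}
There is a graded ring $R\subset R'\subset S$ with the following properties. It is a direct summand of $S$. It is finite and Galois over $R$, and \'etale over $U$, with group $\Gamma$ of order prime to $p$. Every graded cover of its regular locus is trivial.
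\end{lem}

\begin{proof}
Let $W\to U$ be a connected graded cover. By Proposition~\ref{free} and purity of the branch locus, its pullback to $Y^\circ$ extends to a graded finite \'etale $S$-algebra $B$. The graded algebra $B/\n B$ is reduced and finite-dimensional, so it is concentrated in degree $0$. Thus $B=B_0\otimes_kS$, with $B_0$ a product of copies of $k$. Projecting to a factor gives a graded $R$-algebra map $\Gamma(W,\cO)\to S$. It is injective, because its source is a domain finite over $R$.

The algebraic closure of $\Frac R$ in $\Frac S$ is finite over $\Frac R$, so we can choose $W$ of maximal degree. Put $R'=\Gamma(W,\cO)\subset S$. By maximality, every graded cover of $W$ is trivial, and the same follows for the regular locus of $\Spec R'$. Applying this to $W\times_UW$ shows that $W\to U$ is Galois, say with group $\Gamma$.

The trace generates $\Hom_R(R',R)$ freely over $R'$, as can be checked on $U$. By adjunction, $\sigma=\tr\circ\sigma'$ for an $R'$-linear map $\sigma':S\to R'$ of degree $0$. Then $\sigma'(1)\in k$ and $|\Gamma|\,\sigma'(1)=1$. So $p\nmid|\Gamma|$, and $|\Gamma|\sigma'$ is a splitting.
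\end{proof}

\subsection{Trivialized bundles}
The next proof uses semisimplification of a tensor category, as in \cite{AK}.

\begin{prop}\label{rankone}
If every graded cover of $U$ is trivial, then every trivialized bundle is a direct sum of graded line bundles.
\end{prop}

\begin{proof}
Trivialized bundles are closed under direct sums, graded summands, duals, tensor products, symmetric powers and Frobenius pullback. The functor $V(M)=M_S/\n M_S$ is compatible with these operations.

Let $M$ and $N$ be trivialized and indecomposable as graded modules, and let $\phi:M\to N$ be homogeneous with $V(\phi)\neq0$. We claim that $\phi$ is an isomorphism. In homogeneous bases, the matrix of $\phi_S$ has a nonzero constant entry. Hence there is $\psi:N_S\to M_S$ of degree $-\deg\phi$ with $\tr(\psi\phi_S)=1$. Put $\psi'=\sigma_{\Hom(N,M)}(\psi)\in\Hom_R(N,M)$. Naturality gives
\[
\tr(\psi'\phi)=\sigma(\tr(\psi\phi_S))=1.
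\]
So $\psi'\phi$ is not nilpotent. It lies in the finite-dimensional local algebra $\End_R(M)_0$, and is therefore invertible. Thus $\phi$ is a split injection, and the claim follows because $N$ is indecomposable.

Let $\mathcal T$ be the category whose objects are the trivialized bundles and whose morphisms are the linear maps $V(\phi)$, for $R$-linear $\phi$. A homogeneous automorphism of an indecomposable module has degree $0$, so it is a scalar plus a nilpotent. By the claim, $V$ kills the nilpotent part. Hence the space of morphisms in $\mathcal T$ between two indecomposables is $k$ if they are isomorphic up to shift, and is $0$ otherwise. Thus $\mathcal T$ is a semisimple rigid abelian tensor category with fiber functor $V$. By Tannakian duality \cite[Theorem~2.11]{DM}, it is the category of representations of an affine group scheme $\mathcal G$. Every finite type quotient of $\mathcal G$ is linearly reductive.

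Suppose that $\mathcal G$ has a nontrivial finite \'etale quotient. Choose $N$ such that $V(N)$ is a nontrivial irreducible representation of this finite group. The natural maps $N^{\otimes p}\to\Sym^pN\leftarrow F^*N$ show that $V(F^*N)$ is the Frobenius twist of the representation $V(N)$. Since $V(N)$ is defined over a finite field, $V(F^{e*}N)\cong V(N)$ for some $e>0$. Hence $F^{e*}N\cong N$ up to shift. After shifting $N$ by a rational number, we may assume that this isomorphism $\theta$ preserves degrees. The solutions of $\theta(F^{e*}v)=v$ then form a graded cover of $U$. This cover is trivial, so $N$ is free, a contradiction.

Every finite type quotient of $\mathcal G$ is therefore connected and linearly reductive, and so diagonalizable. The simple objects of $\mathcal T$ thus have rank $1$.
\end{proof}

\section{Constructing the group}\label{group}

We now identify $S$ with a Cox ring. The use of Kunz's theorem on the Cox ring is taken from Achinger's characterization of toric varieties \cite{Achinger}.

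\begin{prop}\label{cox}
Suppose that $P=\n$, that $R\subset S$ is separable, and that every graded cover of $U$ is trivial. Then $\Cl(R)$ is free of finite rank, and $S$ is the Cox ring of $R$. The $\Cl(R)$-grading of $S$ is compatible with its standard grading.
\end{prop}

\begin{proof}
Every class in $\Cl(R)=\operatorname{Pic}(U)$ is represented by a graded line bundle $L$. After a shift, there is a graded isomorphism $L_S\cong S$, unique up to a scalar. Let $S_L\subset S$ be the image of $\Gamma(U,L)$. It depends only on the class of $L$. Writing classes additively, we have $S_LS_{L'}\subset S_{L+L'}$, and the trivial class gives $R$.

The map $\sigma_L$ becomes a degree-preserving retraction $S\to S_L$. By naturality,
\begin{equation}\label{linear}
\sigma_{L+L'}(ts)=t\,\sigma_L(s)\qquad\text{for }t\in S_{L'},\ s\in S.
\end{equation}
If $1\in S_L$, then $L$ has a section whose pullback to $Y^\circ$ vanishes nowhere. Since $f$ is surjective, $L$ is then trivial. Hence $\sigma_L(1)=0$ for $L\neq0$, and \eqref{linear} shows that $\sigma_L$ kills $S_{L'}$ whenever $L'\neq L$. It follows that the sum
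\[
T=\sum_{L\in\Cl(R)}S_L\subset S
\]
is direct. In particular, only finitely many $S_L$ are nonzero in any given degree. So $\sum_L\sigma_L$ is well defined, and by \eqref{linear} it is a $T$-linear retraction $S\to T$. Thus the ring $T$ is finitely generated, and hence so is the group $\Cl(R)$.

If $pL=0$, then the elements of $S_L$ have their $p$-th powers in $R$. By separability they lie in $S\cap\Frac R=R$, so $L=0$. A finite subgroup $\Lambda$ of order prime to $p$ gives the graded cover of $U$ with ring of functions $\bigoplus_{L\in\Lambda}S_L$. This cover is connected, so $\Lambda=0$. Hence $\Cl(R)$ is free.

Fix a class $L$. By Propositions~\ref{relative} and~\ref{rankone}, $L^{1/p}=\bigoplus_iL_i$ for line bundles $L_i$. Let $y_i\in S^{1/p}$ be the image of $1$ under the induced map $S\cong(L_i)_S\to S^{1/p}$. Tensoring the decomposition with any $L'$ and using the projection formula gives
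\[
(S_{L+pL'})^{1/p}=\bigoplus_iS_{L_i+L'}\,y_i.
\]
The classes $L+pL'$ are distinct for distinct $L'$. Summing over $L'$ therefore shows that $\bigoplus_{L'}(S_{L+pL'})^{1/p}$ is a free $T$-module with basis $\{y_i\}$. Letting $L$ run over representatives of $\Cl(R)/p$, we find that $T^{1/p}$ is free over $T$. So $T$ is regular. By Lemmas~\ref{P} and~\ref{poly}, applied to $T\subset S$, we conclude that $T=S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}, (b)$\Rightarrow$(c)]
Take $R'$ and $\Gamma$ as in Lemma~\ref{cover}. The inclusion $R'\subset S$ satisfies (b) by Lemma~\ref{P}. It is separable, because $\Frac R'$ is separable algebraic over $\Frac R$. By Proposition~\ref{cox}, $S=\bigoplus_{L\in\Cl(R')}S_L$. The torus $H$ with character group $\Cl(R')$ thus acts linearly and faithfully on $S$, with $S^H=R'$. Moreover, $Y^\circ$ is an $H$-torsor over the preimage $W$ of $U$ in $\Spec R'$.

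Every $R'$-algebra automorphism of $S$ belongs to $H$. Indeed, on $Y^\circ$ it has the form $y\mapsto h(y)y$ for a morphism $h:Y^\circ\to H$, and $h$ is constant because all units on $Y^\circ$ are constant.

Now let $\gamma\in\Gamma$. Choose line bundles $L_1,\dots,L_\rho$ whose classes form a basis of $\Cl(R')$, so that
\[
S\cong\bigoplus_{a\in\mathbb Z^\rho}\Gamma(W,L_1^{a_1}\otimes\dots\otimes L_\rho^{a_\rho}).
\]
The bundles $\gamma^*L_i$ form another basis, and give a second such description of $S$. Pullback by $\gamma$ therefore extends to an automorphism $\tilde\gamma$ of $S$. It permutes the $S_L$, and it is homogeneous on each of them up to a shift of degree. In particular it preserves $\n$, which is the sum of the maximal ideal of $R'$ and the $S_L$ with $L\neq0$. A nonzero linear form in some $S_L$ is sent to a homogeneous element of $\n\setminus\n^2$, that is, to a linear form. Such forms span the degree $1$ part of $S$, so $\tilde\gamma\in\GL_n(k)$.

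Let $G$ be the group generated by $H$ and the $\tilde\gamma$. Restriction to $R'$ gives an exact sequence $1\to H\to G\to\Gamma\to1$. So $G$ is a closed subgroup of $\GL_n(k)$. It is linearly reductive since $p\nmid|\Gamma|$, and $S^G=(R')^\Gamma=R$. As $Y^\circ\to W$ is an $H$-torsor and $W\to U$ is a $\Gamma$-torsor, $Y^\circ\to U$ is a $G$-torsor. The action is almost principal by Proposition~\ref{free}.

Finally, each component of a group as in (c) is isomorphic to a torus as a variety. The argument used above for $H$ then shows that every $R$-algebra automorphism of $S$ lies in that group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{equiv}, only two cases remain. If $R=k$, take $G=\G_m$. If $n=1$ and $R\neq k$, then $R=S\cap\Frac R=k[x^m]$ with $p\nmid m$, and we take $G=\mu_m$. The last assertion holds because the identity component of $G$ is a torus of index prime to $p$.
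\end{proof}

\section{Consequences and examples}\label{examples}

Condition (b) can often be checked by comparing $a$-invariants.

\begin{cor}\label{ainv}
Let $R\subset S$ be a separable graded inclusion in characteristic $p$, with $R$ Gorenstein of dimension $d$. Suppose that $a(R)=-n$ and that $H^d_\m(S)$ is supported at $\n$. Then the inclusion splits if and only if $R=S^G$ for a linearly reductive $G\subset\GL_n(k)$.
\end{cor}

\begin{proof}
Suppose that the inclusion splits. Up to shift, $E\otimes_RS=H^d_\m(S)$, and $\epsilon\otimes1$ corresponds to an element of degree $a(R)=-n$. The ideal $P$ is $\n$-primary, so by Proposition~\ref{free} this module vanishes in degrees greater than $-n$. Hence $P=\n$, and (b)$\Rightarrow$(c) applies. The converse is given by the Reynolds operator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
Choose a model $R_B\subset S_B$ over a finitely generated subring $B\subset\C$. We enlarge and localize $B$ as needed, and write $\kappa$ for the algebraic closure of the residue field at a closed point. By generic freeness, we may assume that $R_B$ and $S_B/R_B$ are degreewise free. We may also assume that the Jacobian matrix of the generators of $R$ has rank $d$ on every fiber. Each $R_\kappa\subset S_\kappa$ is then separable.

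The formation of $E\otimes_RS$ commutes with base change. The first assertion of Lemma~\ref{P} holds in any characteristic, so $\epsilon\otimes x_i=0$ over $\C$ for each $i$. We may assume that these relations hold over $B$. Thus every fiber that splits satisfies (b). For such a fiber, $R_\kappa=S_\kappa^{G_\kappa}$, where $G_\kappa$ is linearly reductive and consists of all linear automorphisms fixing $R_\kappa$.

Suppose that a dense set of fibers splits, and let $G\subset\GL_n(\C)$ be the subgroup fixing $R$. If its identity component were not a torus, $G$ would contain a nontrivial unipotent element. This element would specialize to a nontrivial element of $p$-power order in some $G_\kappa$, which is impossible. Next, a homogeneous $g\in S^G$ specializes to a $G_\kappa$-invariant on an open set of fibers. It therefore lies in $R_\kappa$ for a dense set of fibers. Since $S_B/R_B$ is free, $g\in R$. So $R=S^G$.

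Conversely, suppose that $R=S^G$ and that the identity component of $G$ is a torus. In suitable coordinates, the Reynolds operator is the projection onto the monomials of weight zero, followed by an average over finitely many linear substitutions. It is therefore defined over a suitable $B$. It maps $S_B$ into $S_B\cap R=R_B$, and so it splits every fiber.
\end{proof}

We end by showing that no hypothesis of Theorem~\ref{main} can be dropped.

\begin{exa}[Many splittings]
If $g$ is a general cubic in three variables, then $S$ is free and separable over $k[g]$. The group of linear maps fixing $g$ is finite, so $k[g]$ is not a ring of invariants.
\end{exa}

\begin{exa}[Inseparable inclusions]\label{insep}
Let $n\geq3$ and $p\equiv1\bmod n$. Put $g=x_1^n+\dots+x_n^n$ and $R=S^p[g]$, which is free over $S^p$ with basis $1,g,\dots,g^{p-1}$. Let $\Phi:S\to S^p$ extract the coefficient of $(x_1\cdots x_n)^{p-1}$ in the monomial basis over $S^p$. Then $\Phi(g^j)=0$ for $j<p-1$, and $\Phi(g^{p-1})\in k^\times$. So $\Phi|_R$ generates $\Hom_{S^p}(R,S^p)\cong R$, and by adjunction
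\[
\Hom_R(S,R)\cong\Hom_{S^p}(S,S^p)=S\cdot\Phi.
\]
Here $\Phi$ corresponds to a splitting of degree $0$, which is therefore the only one.

However, $R\neq S^G$ even for a linearly reductive subgroup scheme $G\subset\GL_n$. Such a $G$ would fix every $x_i^p$, so it would be infinitesimal and hence diagonalizable. The degree $n$ part of $R$ is $kg$, so $g$ would be a monomial in some linear coordinates. But $g$ is irreducible.
\end{exa}

\begin{exa}[Characteristic $0$]
Let $S$ be the ring of polynomial functions of two complexified octonions $u,v$, so that $n=16$. Let $R$ be generated by the norms $N(u)$, $N(v)$ and the coordinates of $u\bar v$. This is the algebra of the octonionic Hopf fibration. It is a Laplacian algebra, and hence a direct summand \cite{MR}. It is a quadric hypersurface of dimension $9$, generated in degree $2$, so $a(R)=-16$.

The null cone is the cone over the spinor tenfold, which is smooth of codimension $5$ away from the origin. So $H^9_\m(S)$ is supported at $\n$, and by \cite{LSW} it is a sum of unshifted copies of $H^{16}_\n(S)$. As in Corollary~\ref{ainv}, $S/R$ has no nonzero free summand. The number of copies is the dimension of the primitive cohomology of the spinor tenfold in degree $16-9-1=6$ \cite{LSW}, which is $b_6-b_4=1$. So the splitting is unique. Yet the only linear maps fixing $R$ are $\pm1$, since they are orthogonal and commute with an irreducible action of the Clifford algebra on nine generators.

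By Theorem~\ref{zero}, this inclusion fails to split modulo all but finitely many primes. The phenomenon found in \cite{HJPS} thus also occurs for embeddings that do not come from a group.
\end{exa}

The ring in Example~\ref{insep} has the same perfection as $S$. This suggests the following question, which we leave open.

\begin{quest}\label{open}
In characteristic $p$, does every graded direct summand of a polynomial ring have the same perfection as the ring of invariants of a representation of a linearly reductive group?
\end{quest}

\end{document}
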